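\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|\,#1\,|\!|\!|}
\newcommand{\pin}{p_{\mathrm{in}}}
\newcommand{\pgo}{p_{\mathrm{go}}}
\newcommand{\ray}{\mathrm{ray}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}

\title[The Westervelt equation beyond shocks]{Weakly nonlinear geometric optics for the Westervelt equation beyond shock formation}
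\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We justify weakly nonlinear geometric optics for the Westervelt equation past the shock time, in every dimension $n\ge2$ and for profiles of any size. When the diffusivity is small but not below a certain power of the wavelength, a classical solution exists and its profile tends to the entropy solution of Burgers' equation. For smaller or zero diffusivity, the same asymptotics hold for every solution satisfying Oleinik's condition. The transmitted sawtooth waves still determine the X-ray transform of the nonlinearity.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns high frequency solutions of the Westervelt equation
\begin{equation}\label{W}
\p_t^2p-\Delta p-b\,\Delta\p_tp-\alpha\,\p_t^2p^2=0,\qquad t\ge0,\quad x\in\R^n,
\end{equation}
for the acoustic pressure $p$. The nonlinearity $\alpha\in C_0^\infty(\R^n)$ is non-negative, and the constant $b\ge0$ is the diffusivity of sound.

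Eptaminitakis and Stefanov \cite{ES} took $b=0$, $n=2,3$, and sent a wave packet $h\chi\cos((x\cdot\omega-t)/h)$, $h\ll1$, through $\supp\alpha$. Using a theorem of Gu\`es \cite{Gues}, they proved that the solution exists and that its profile solves Burgers' equation, provided that
\begin{equation}\label{noshock}
(\max|\chi|)\,\max_x\int\alpha(x+s\omega)\,ds<1 .
\end{equation}
They then recovered $\alpha$ from the deformation of the profile. Condition \eqref{noshock} prevents the profile from breaking. Stronger waves develop a shock in every period and become sawtooth shaped. Our purpose is to remove \eqref{noshock}.

Past the shock time, one has to select the physical solution, and we do this by letting the diffusivity vanish. If $b=2\nu h^2$, the profile equation has viscosity $\nu$. We prove that the expansion is valid for any amplitude and on any fixed time interval, with $\nu$ as small as a power of $h$. For $n=2,3$, the range is $h^{5/2-\delta}\le b\le 2h^2$ with any $\delta>0$. The profile has gradients of size $1/\nu$, so the usual stability estimates lose a factor $e^{C/\nu}$ and would only allow $\nu\gtrsim1/|\log h|$. Below our range, and in particular for $b=0$, we prove uniqueness and the same asymptotics for solutions satisfying Oleinik's one-sided condition. For $b=0$ we also construct weak solutions with those asymptotics, but they violate that condition. The existence of solutions satisfying it, for $b=0$ and after the shock time, is left open.

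Geometric optics with shocks has been justified for systems in one space dimension in \cite{DM,Sch,Che,CXZ}, and for scalar conservation laws in several dimensions in \cite{CJR,CHJ}. Those works rely on $BV$ or $L^1$ theories, which are not available for \eqref{W} when $n\ge2$. For multidimensional systems, oscillations around a given stable shock are treated in \cite{Wil}, and viscous approximations of such a shock in \cite{GMWZ}. The limit $b\to0$ for smooth solutions of \eqref{W} is studied in \cite{KN}. We know of no earlier result that follows a multidimensional quasilinear wave, in this regime, through the formation of its $O(1/h)$ shocks. For other approaches to the recovery of $\alpha$, see \cite{AUZ,Wen} for small waves and \cite{AP} for time-periodic ones at a fixed diffusivity.

The proof has two main steps. First, we construct an approximate solution of arbitrarily high order, losing only a fixed power of $\nu$ at each order, with no assumptions on the geometry of the shocks. The norms used there come from Evans' adjoint method \cite{Ev} and from the BMO estimates for quadratic backward stochastic equations \cite{Tev}. Second, we estimate the error after integrating it twice in time. Only a one-sided bound on $\p_tp$ is then needed, and the maximum principle gives this bound for the approximate solution. In one dimension, such a use of compressivity goes back to Oleinik \cite{Ol}; see also \cite{Go,Ta}.

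\section{Main results}
Let $\T=\R/2\pi\mathbb Z$ and $|\omega|=1$. Let $g\in C_0^\infty(\R^n\times\T)$ be real, with mean zero in $\theta\in\T$. We impose
\begin{equation}\label{IC}
p|_{t=0}=\pin:=2h\,g\Big(x,\frac{x\cdot\omega}h\Big),\qquad \p_tp|_{t=0}=0,\qquad\text{and set}\quad b=2\nu h^2,\quad 0\le\nu\le1 .
\end{equation}
The data in \cite{ES} correspond to $g=\chi(x)\cos\theta$. Let $\Sigma$ be the projection of $\supp g$ to $\R^n$. As in \cite{ES}, we assume that the backward wave misses the nonlinearity:
\begin{equation}\label{geom}
(\Sigma-t\omega)\cap\supp\alpha=\emptyset\quad\text{for all }t\ge0 .
\end{equation}

Let $U^\nu(t,x,\theta)$ and $U_-^\nu(t,x,\theta)$ equal $g$ at $t=0$ and solve
\begin{equation}\label{B}
(\p_t+\omega\cdot\nabla)U^\nu+\alpha U^\nu\p_\theta U^\nu=\nu\p_\theta^2U^\nu,\qquad
(\p_t-\omega\cdot\nabla)U_-^\nu=\nu\p_\theta^2U_-^\nu .
\end{equation}
For $\nu=0$, $U^0$ is the entropy solution, taken left continuous in $\theta$. With $\phi_\pm=x\cdot\omega\mp t$, the prediction of geometric optics is
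\[
\pgo^\nu=hU^\nu(t,x,\phi_+/h)+hU^\nu_-(t,x,\phi_-/h).
\]

Fix $T>0$. We call $p\in (L^2\cap L^\infty)((0,T)\times\R^n)$ a \emph{weak solution} if $q=\int_0^t(t-s)p(s)\,ds$ satisfies
\begin{equation}\label{weak}
p-\alpha p^2-\Delta q-b\Delta\p_tq=\pin-bt\Delta\pin
\end{equation}
in the sense of distributions. This is \eqref{W}, \eqref{IC} integrated twice in time. We call it \emph{admissible}, with constant $K$, if
\begin{equation}\label{adm}
|p|\le K,\qquad 1-2\alpha p\ge1/K,\qquad \p_tp\ge-K .
\end{equation}
The last inequality is Oleinik's condition: the pressure at a given point may jump up but not down. Set
\[
\gamma=\lfloor n/2\rfloor+1,
\]
so that $\gamma=2$ for $n=2,3$. Below, $\Omega\subset\R^n$ is any bounded open set.

\begin{theorem}\label{thm1}
Let $n\ge2$, $T>0$, $0<\delta<1$, and assume \eqref{geom}. There exist $h_0,C>0$ such that for
\begin{equation}\label{range}
0<h<h_0,\qquad h^{(1-\delta)/\gamma}\le\nu\le1,
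\end{equation}
the problem \eqref{W}, \eqref{IC} has a classical solution $p$ on $[0,T]\times\R^n$. It is admissible with constant $C$, it is the only admissible solution, and
\begin{equation}\label{est1}
\|p-\pgo^\nu\|_{L^\infty([0,T]\times\R^n)}\le Ch^2\nu^{-\gamma}\le Ch^{1+\delta}.
\end{equation}
Moreover,
\begin{equation}\label{est2}
\sup_{0\le t\le T}\|p(t)-\pgo^0(t)\|_{L^1(\Omega)}\le C_\Omega\, h\,(\nu^{1/4}+h\nu^{-\gamma}).
\end{equation}
The constants are uniform in $\omega$, and in $\alpha$, $g$ ranging over bounded subsets of $C_0^\infty$, subject to $\alpha\ge0$ and \eqref{geom}.
\end{theorem}

The proof gives an approximation of $p$ to any order in $h$. We do not claim that the lower bound on $\nu$ is sharp. The second theorem covers the remaining diffusivities.

\begin{theorem}\label{thm2}
Let $n\ge2$, $T>0$, and assume \eqref{geom}.

{\rm(a)} For each $h>0$ and $0\le\nu\le1$ there is at most one admissible solution. If it has constant $K$ and $h$ is small, then
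\[
\|p-\pgo^0\|_{L^1((0,T)\times\Omega)}\le C_{K,\Omega}\,h\,\big(\nu^{1/4}+h^{1/(4\gamma+1)}\big).
\]

{\rm(b)} Let $b=0$. For small $h$, there exist weak solutions with $1-2\alpha p\ge1/2$ and
\[
\|p-\pgo^0\|_{L^1((0,T)\times\R^n)}=o(h).
\]
\end{theorem}

The solutions in (b) are not admissible unless $\alpha=0$; see Remark~\ref{rem}.

For the inverse problem, let $w(\tau,\sigma)$ be the entropy solution of $w_\tau+ww_\sigma=0$, $w(0,\sigma)=\sin\sigma$, and set
\[
J(\tau)=\int_0^\pi(\pi-\sigma)\,w(\tau,\sigma)\,d\sigma,\qquad I_\alpha(t,x)=\int_0^t\alpha(x-s\omega)\,ds .
\]

\begin{theorem}\label{thm3}
In Theorem~\ref{thm1}, let $g=\chi(x)\cos\theta$ and $2T>\operatorname{diam}\supp\chi$. Let $x$ be such that $M:=\chi(x-T\omega)>0$ and $\phi_+(T,x)/h\in-\pi/2+2\pi\mathbb Z$. Then
\begin{equation}\label{inv}
\Big|\frac1{hM}\int_0^\pi(\pi-\sigma)\,p(T,x+h\sigma\omega)\,d\sigma-J\big(MI_\alpha(T,x)\big)\Big|\le\frac CM\big(\nu^{1/2}+h\nu^{-\gamma}\big).
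\end{equation}
The function $J$ is $C^1$, and $J'<0$ on $[0,\infty)$. Consequently, as $h,\nu\to0$ subject to \eqref{range}, the transmitted waves determine the integrals of $\alpha$ over the lines parallel to $\omega$ that meet $\{\chi>0\}$, whether or not \eqref{noshock} holds. Such data for all lines determine $\alpha$.
\end{theorem}

\section{Geometric optics, profile equations}\label{sec:GO}
Fix $t_0>0$ such that $\Sigma+t\omega$ misses $\supp\alpha$ for $0\le t\le t_0$, and $R$ such that $\Sigma\subset B(0,R)$. Profiles will be smooth functions on $[0,T]\times\R^n\times\T$, supported in $|x|\le R+t$. We write $\av W$ for the mean in $\theta$, and $\p_\theta^{-1}W$ for the mean zero antiderivative of $W-\av W$. Derivatives $\p^\beta$ of profiles are taken in all the variables $(t,x,\theta)$. The constants in $\lesssim$ may depend on $\beta$ and on the order of the approximation, but never on $h$ or $\nu$. We assume \eqref{range}, except in Section~\ref{sec:Burgers}, and set
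\[
\eps=h\nu^{-\gamma},\qquad\text{so that}\quad h\le h\nu^{-2}\le\eps\le h^\delta .
\]

Let $\cP(p)$ be the left-hand side of \eqref{W}, let $\Box=\p_t^2-\Delta$, and put
\[
X=\p_t+\omega\cdot\nabla,\qquad D=\p_\theta-h\p_t,\qquad \Delta_h=\sum_j(\omega_j\p_\theta+h\p_{x^j})^2 .
\]
On profiles evaluated at $\theta=\phi_+/h$, the operators $-h\p_t$ and $h^2\Delta$ act as $D$ and $\Delta_h$. Also, $D^2-\Delta_h=-2hX\p_\theta+h^2\Box$. If $q=h^3Q(t,x,\phi_+/h)$, then $p=\p_t^2q=hP(t,x,\phi_+/h)$ with $P=D^2Q$, and
\begin{equation}\label{N}
\Box q-b\Delta\p_tq-\alpha p^2=-2h^2\cN,\qquad
\cN:=X\p_\theta Q-\frac h2\Box Q-\nu\Delta_hDQ+\frac\alpha2P^2 .
\end{equation}
Hence $\cP(p)=-2D^2\cN$ at $\theta=\phi_+/h$.

We encode both the oscillating part and the mean of $Q$ in one potential $\Psi$, with $\av\Psi=0$ for $t\le t_0$:
\[
Q=\p_\theta^{-1}\Psi+h^{-1}\mu,\qquad \mu=-2\,\Box^{-1}X\av\Psi .
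\]
Here $\Box^{-1}$ is the solution operator with zero Cauchy data. Substitution gives $P=\Psi_\theta+B\Psi$ and
\begin{equation}\label{NPsi}
\cN=\cN(\Psi)=X\Psi-\nu\Psi_{\theta\theta}+\frac\alpha2(\Psi_\theta+B\Psi)^2-A\Psi,
\end{equation}
where
\begin{equation}\label{AB}
\begin{split}
A\Psi&=\frac h2\Box\p_\theta^{-1}\Psi+\nu(\Delta_hD-\p_\theta^3)\p_\theta^{-1}\Psi-\nu h^2\Delta\mu_t,\\
B\Psi&=-2h(\Psi_t-\av{\Psi_t})+h^2\p_\theta^{-1}\Psi_{tt}+h\mu_{tt}.
\end{split}
\end{equation}

\subsection{The linear case}\label{sec:lin}
Suppose that $\alpha=0$ and $\av\Psi=0$. Then $\mu=0$, and $A$, $B$ are local in $(t,x)$, preserve mean zero, and carry a factor $h$. Fix a large integer $N$, and take $\Psi_{\rm lin}=\sum_{j=0}^N\Psi_j$, where
\[
(X-\nu\p_\theta^2)\Psi_j=A\Psi_{j-1},\qquad\Psi_{-1}=0 .
\]
Make the same construction with $-\omega$ in place of $\omega$, marking it with a tilde. This gives the backward wave $p^-=h\tilde P(t,x,-\phi_-/h)$. The two waves together satisfy \eqref{IC} if, at $t=0$,
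\[
P(\theta)+\tilde P(-\theta)=2g,\qquad (DP)(\theta)+(D\tilde P)(-\theta)=0 .
\]
Let $u=\p_\theta\Psi_j|_{t=0}$ and $\tilde u=\p_\theta\tilde\Psi_j|_{t=0}$. At order $j$, these conditions prescribe $u(\theta)+\tilde u(-\theta)$ and $u'(\theta)+\tilde u'(-\theta)$ as functions with mean zero, determined by the previous steps. This fixes $u$ and $\tilde u$. For $j=0$ we get $u(\theta)=\tilde u(-\theta)=g$.

The heat flow on $\T$ does not increase $C^k$ norms. Therefore $\Psi_j,\tilde\Psi_j=O(h^j)$ with all derivatives, uniformly in $\nu$, and they are supported in $\Sigma+t\omega$ and $\Sigma-t\omega$, respectively. The residual $\rho:=-A\Psi_N$, its backward analog, and the errors in the two initial conditions are $O(h^{N+1})$ with all derivatives. Finally,
\begin{equation}\label{pminus}
p^-=hU_-^\nu(t,x,\phi_-/h)+O(h^2),\qquad \alpha p^-=0 .
\end{equation}

\subsection{Analysis of Burgers' equation}\label{sec:Burgers}
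Here $0<\nu\le1$ is arbitrary. Write $U=U^\nu=\p_\theta\Psi^\nu$, where
\begin{equation}\label{HJ}
X\Psi^\nu+\frac\alpha2(\p_\theta\Psi^\nu)^2=\nu\p_\theta^2\Psi^\nu,\qquad \Psi^\nu|_{t=0}=\p_\theta^{-1}g .
\end{equation}
Along each ray $x=y+t\omega$ this is a parabolic equation on $\T$. Its solution is global and depends smoothly on $y$ and $\nu$. The linearized operator is
\[
L=X+\alpha U\p_\theta-\nu\p_\theta^2 .
\]
We have $LU=0$ and $LU_\theta=-\alpha U_\theta^2\le0$. The maximum principle gives the first two of the bounds
\begin{equation}\label{basic}
|U|\le\max|g|,\qquad U_\theta\le\max\p_\theta g,\qquad \av{|U_\theta|}\lesssim1,\qquad\av{|\nabla_xU|}\lesssim1 .
\end{equation}
The third follows from the second by periodicity. The fourth is the $L^1$ estimate for the equation $Xv+\alpha(Uv)_\theta-\nu v_{\theta\theta}=-(\p_{x^j}\alpha)UU_\theta$ satisfied by $v=\p_{x^j}U$.

Let $L^{-1}F$ be the solution of $LZ=F$, $Z|_{t=0}=0$, and set
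\[
\tn F=\|L^{-1}|F|\|_\infty,\qquad [Z]=\|Z|_{t=0}\|_\infty+\tn{LZ},\qquad
\|f\|_\ray=\sup_y\int_0^T|f(t,y+t\omega)|\,dt .
\]
The value of $L^{-1}F$ at a point is the integral of $F$ against a positive measure of mass $t$. Hence
\[
\tn F\le T\|F\|_\infty,\qquad \tn{F_1F_2}^2\le\tn{F_1^2}\,\tn{F_2^2}.
\]
If $f$ is independent of $\theta$, then $\tn f=\|f\|_\ray$.

\begin{lemma}\label{lem1}
For every profile $Z$,
\[
\|Z\|_\infty+\nu^{1/2}\tn{Z_\theta^2}^{1/2}+\|X\av Z\|_\ray\lesssim[Z].
\]
\end{lemma}

\begin{proof}
The first term is bounded by the maximum principle. The identity $L(Z^2)=2Z\,LZ-2\nu Z_\theta^2$ then gives
\[
2\nu L^{-1}(Z_\theta^2)\le\|Z|_{t=0}\|_\infty^2+2\|Z\|_\infty\tn{LZ},
\]
which bounds the second. Averaging in $\theta$, we get
\begin{equation}\label{mean}
X\av Z=\av{LZ}+\alpha\av{U_\theta Z}.
\end{equation}
Apply this to $L^{-1}|F|$ and integrate along a ray. By \eqref{basic}, we obtain $\|\av{|F|}\|_\ray\lesssim\tn F$. Taking $F=LZ$ and using \eqref{mean} once more bounds the third term.
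\end{proof}

\begin{lemma}\label{lem2}
For $|\beta|\ge1$, we have $[\p^\beta\Psi^\nu]\lesssim\nu^{1-|\beta|}$ and $\tn{|\p^\beta U|^2}\lesssim\nu^{1-2|\beta|}$. For all $\beta$, we have $\|\p^\beta U\|_\infty\lesssim\nu^{-|\beta|}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem1}, the first estimate implies the other two. We prove it by induction on $|\beta|$. For $t\le t_0$, $\Psi^\nu$ solves the linear equation, so $\p^\beta\Psi^\nu|_{t=0}$ is bounded. By \eqref{HJ}, $L\p^\beta\Psi^\nu$ is a linear combination of terms
\[
\p^{\beta_0}\alpha\;\p^{\beta_1}U\;\p^{\beta_2}U,\qquad\beta_0+\beta_1+\beta_2=\beta,\quad|\beta_1|,|\beta_2|<|\beta| .
\]
We estimate their norms $\tn{\cdot}$ by Cauchy--Schwarz and the induction hypothesis. The bound is $C\nu^{1-|\beta_1|-|\beta_2|}$ if $\beta_1,\beta_2\ne0$. It is $C\nu^{1/2-|\beta_i|}$ if only $\beta_i$ among them is nonzero, and it is $C$ if both vanish. Each of these is $\lesssim\nu^{1-|\beta|}$.
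\end{proof}

\begin{lemma}\label{lem3}
As $\nu\to0$, $\Psi^\nu$ converges to a potential $\Psi^0$ of $U^0$, and
\[
\|\Psi^\nu-\Psi^0\|_\infty\lesssim\nu^{1/2},\qquad
\sup_t\|\pgo^\nu(t)-\pgo^0(t)\|_{L^1(\R^n)}\lesssim h(\nu^{1/4}+h).
\]
\end{lemma}

\begin{proof}
We have $\p_\nu\Psi^\nu=L^{-1}U_\theta$, and $\tn{U_\theta^2}\lesssim\nu^{-1}$ by Lemma~\ref{lem1} with $Z=U$. Thus $|\p_\nu\Psi^\nu|\lesssim\nu^{-1/2}$, which gives the first estimate. That the limit of $U^\nu$ is the entropy solution is classical.

Both $U^\nu$ and $U^0$ have $\theta$-derivative at most $C$. Compare their values at $\theta$ with their averages over $[\theta-\tau,\theta]$ and $[\theta,\theta+\tau]$, where $\tau=\nu^{1/4}$. By the first estimate, both values lie between $U^\nu(\theta+\tau)-C\tau$ and $U^\nu(\theta-\tau)+C\tau$. Hence
\[
|U^\nu-U^0|\le f+2C\tau,\qquad f(\theta):=U^\nu(\theta-\tau)-U^\nu(\theta+\tau).
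\]
For any compactly supported Lipschitz function $f(x,\theta)$,
\begin{equation}\label{avg}
\Big|\int f(x,\phi_+/h)\,dx-\int\av f\,dx\Big|\le2\pi h\int\av{|\nabla_xf|}\,dx .
\end{equation}
To see this, replace $x$ by $x+h\sigma\omega$ in the first integral and average over $\sigma\in[0,2\pi]$. For our $f$ the mean is zero, and the right-hand side is $O(h)$ by \eqref{basic}. Since the supports are bounded and $U^\nu_--U^0_-=O(\nu)$, the second estimate follows.
\end{proof}

\subsection{The lower order terms}
We use four classes of profiles depending on $(h,\nu)$. For $\lambda=\lambda(h,\nu)>0$, we write
\begin{align*}
F&\in\cF(\lambda)&&\text{if }\tn{\p^\beta F}+\nu\|\p^\beta F\|_\infty\lesssim\lambda\nu^{-|\beta|}\text{ for all }\beta,\\
F&\in\cG(\lambda)&&\text{if }\nu^{1/2}\tn{|\p^\beta F|^2}^{1/2}+\nu\|\p^\beta F\|_\infty\lesssim\lambda\nu^{-|\beta|}\text{ for all }\beta,\\
W&\in\cS(\lambda)&&\text{if }[\p^\beta W]\lesssim\lambda\nu^{-|\beta|}\text{ for }|\beta|\ge1,\text{ and }\av W=0\text{ for }t\le t_0,\\
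W&\in\cS_0(\lambda)&&\text{if }W\in\cS(\lambda)\text{ and }[W]\lesssim\lambda .
\end{align*}
Lemma~\ref{lem2} says that $\Psi^\nu\in\cS(\nu)$. The classes $\cF$ and $\cG$ are preserved by multiplication by $\alpha$ and by $U$. By Leibniz' rule, Cauchy--Schwarz and Lemma~\ref{lem1},
\begin{equation}\label{alg}
\cF(\lambda)\subset\cG(\lambda),\qquad\p_\theta\cS_0(\lambda)\subset\cG(\lambda),\qquad
\cG(\lambda_1)\cdot\cG(\lambda_2)\subset\cF(\lambda_1\lambda_2/\nu).
\end{equation}

\begin{lemma}\label{lem4}
{\rm(a)} If $F\in\cF(\lambda)$ vanishes for $t\le t_0$, then $L^{-1}F\in\cS_0(\lambda)$.

{\rm(b)} If $\Psi\in\cS(\lambda)$, then $A\Psi,B\Psi\in\cF(\eps\lambda)$.
\end{lemma}

\begin{proof}
(a) The profile $W=L^{-1}F$ vanishes for $t\le t_0$, and $[W]\lesssim\lambda$. The difference $L\p^\beta W-\p^\beta F$ is a linear combination of terms $\p^{\beta'}(\alpha U)\,\p^{\beta-\beta'}W_\theta$ with $\beta'\ne0$. By Lemmas~\ref{lem1} and~\ref{lem2} and induction on $|\beta|$, the norm $\tn\cdot$ of such a term is
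\[
\lesssim\nu^{1/2-|\beta'|}\cdot\lambda\nu^{-1/2-|\beta-\beta'|}=\lambda\nu^{-|\beta|}.
\]

(b) Every term of \eqref{AB} not involving $\mu$ contains a derivative of $\Psi$. Since $\p_\theta^{-1}$ is bounded on $L^\infty$, the $\beta$-th derivative of each such term is $O(h\nu^{-2}\lambda\nu^{-|\beta|})$ in $L^\infty$. These terms therefore belong to $\cF(\eps\lambda)$.

By Kirchhoff's formula for odd $n$, and the method of descent for even $n$,
\[
\Box^{-1}f(t,x)=\sum_{|\kappa|\le\gamma-2}\int_0^t\!\!\int\p_x^\kappa f(t-s,x-z)\,dm_{s,\kappa}(z)\,ds,
\]
where the measures $m_{s,\kappa}$ are supported in $|z|\le s$ and have bounded total variation for $s\le T$. Translations map rays to rays. Hence $\Box^{-1}$ loses at most $\gamma-2$ derivatives, both in $L^\infty$ and in $\|\cdot\|_\ray$. It commutes with derivatives on functions vanishing for $t\le t_0$. For $|\beta|\ge1$, Lemma~\ref{lem1} gives
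\[
\|X\av{\p^\beta\Psi}\|_\ray+\nu\|X\av{\p^\beta\Psi}\|_\infty\lesssim\lambda\nu^{-|\beta|}.
\]
Thus $\p^\beta\mu\in\cF(\lambda\nu^{2-\gamma-|\beta|})$ for $|\beta|\ge1$. In particular, $h\mu_{tt}$ and $\nu h^2\Delta\mu_t$ belong to $\cF(\eps\lambda)$.
\end{proof}

Let $Y_m$ be the space of $f\in H^m((0,T)\times\R^n)$ with $\p_t^jf|_{t=0}=0$ for $j<m$.

\begin{proposition}\label{prop}
For all integers $m,N'\ge1$ there is a smooth function $p_a$, supported in $|x|\le R+t$ and satisfying \eqref{IC}, such that $\cP(p_a)\in Y_m$ and
\[
\|\cP(p_a)\|_{H^m}\lesssim h^{N'},\qquad|p_a-\pgo^\nu|\lesssim h\eps,\qquad|\p_{t,x}^\beta p_a|\lesssim h(h\nu)^{-|\beta|},\qquad\p_tp_a\ge-C .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: iteration.} By \eqref{NPsi} and \eqref{HJ}, $\cN(\Psi^\nu+W)=LW-\cK(W)$, where
\[
\cK(W)=(A-\alpha UB)(\Psi^\nu+W)-\frac\alpha2\big(W_\theta+B(\Psi^\nu+W)\big)^2 .
\]
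If $W,W'\in\cS_0(\eps\nu)$ and $W-W'\in\cS_0(\lambda)$, then \eqref{alg} and Lemma~\ref{lem4}(b) yield
\begin{equation}\label{contr}
\cK(W)\in\cF(\eps\nu),\qquad\cK(W)-\cK(W')\in\cF(\eps\lambda).
\end{equation}
With the notation of Section~\ref{sec:lin}, define
\[
W_0=\Psi_{\rm lin}-\Psi_0,\qquad E_j=\cN(\Psi^\nu+W_j)-\rho,\qquad W_{j+1}=W_j-L^{-1}E_j .
\]
Since $W_0=O(h)$ with all derivatives and $h\le\eps\nu$, we have $W_0\in\cS_0(\eps\nu)$ and $E_0\in\cF(\eps\nu)$. For $t\le t_0$, the profile $\Psi^\nu+W_0$ equals $\Psi_{\rm lin}$ and vanishes on $\supp\alpha$, so $E_0=0$ there. Now $E_{j+1}=\cK(W_j)-\cK(W_{j+1})$. By Lemma~\ref{lem4}(a), \eqref{contr} and induction,
\[
W_j\in\cS_0(\eps\nu),\qquad E_j\in\cF(\eps^{j+1}\nu),\qquad\text{and}\quad W_j=W_0,\ \ E_j=0\ \text{ for }t\le t_0 .
\]
Take $\Psi=\Psi^\nu+W_N$ and $P=\Psi_\theta+B\Psi$. Then $P-U\in\cG(\eps\nu)$, so
\begin{equation}\label{P}
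|P-U|\lesssim\eps,\qquad|\p^\beta P|\lesssim\nu^{-|\beta|},\qquad|\p^\beta\cN(\Psi)|\lesssim\eps^{N+1}\nu^{-|\beta|}.
\end{equation}

\emph{Step 2: the one-sided bound.} Apply $D^2$ to the definition of $\cN$ in \eqref{N}. For $z=P_\theta$ this gives
\[
Xz+\alpha Pz_\theta+\alpha z^2-\nu z_{\theta\theta}
=D^2\cN+\frac h2\Box P+\nu(\Delta_hD-\p_\theta^3)P-\frac\alpha2(D^2-\p_\theta^2)P^2 .
\]
By \eqref{P}, the right-hand side is $O((\eps^{N+1}+h)\nu^{-2})$, which is bounded when $N\delta\ge1$. Since $\alpha z^2\ge0$ and $z|_{t=0}$ is bounded, the maximum principle along each ray gives $z\le C$. Thus $p^+=hP(t,x,\phi_+/h)$ satisfies $\p_tp^+=-z+hP_t\ge-C$.

\emph{Step 3: the Cauchy data.} Let $c_0=\pin$, $c_1=0$, and $c_{j+2}=\Delta c_j+b\Delta c_{j+1}$. Set
\[
e_j=c_j-\p_t^j(p^++p^-)|_{t=0},\qquad p_a=p^++p^-+\sum_{j\le m+1}\frac{t^j}{j!}e_j .
\]
For $t\le t_0$, $p^++p^-$ is the linear approximate solution of Section~\ref{sec:lin}. Hence $\supp e_j\subset\Sigma$, and $|\p^\beta e_j|\lesssim h^{N-2j-|\beta|}$ by induction on $j$. We have $\alpha p_a=\alpha p^+$, and this vanishes for $t\le t_0$. The choice of the $c_j$ now implies \eqref{IC} and $\cP(p_a)\in Y_m$. Moreover, $\cP(p_a)$ is the sum of $-2D^2\cN(\Psi)$, the backward residual, and the linear part of $\cP$ applied to the last sum. Its $H^m$ norm is $O(h^{N\delta-C_m})$, with $C_m$ independent of $N$. Take $N$ large. The remaining estimates follow from \eqref{pminus}, \eqref{P} and Step~2.
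\end{proof}

\section{Well posedness}
Norms without a subscript are those of $L^2((0,T)\times\R^n)$, or of $L^2(\R^n)$ when a time is fixed.

\begin{lemma}\label{lem5}
Let $b\ge0$, $1/K\le a(t,x)\le K$, and $\p_ta\le K$ in the sense of distributions. Let $\Phi\in H^2(0,T;L^2)$ satisfy $\Phi(0)=0$ and
\begin{equation}\label{lin}
a\Phi_{tt}-\Delta\Phi-b\Delta\Phi_t=f\in L^2 .
\end{equation}
Then, with $C$ depending only on $K$ and $T$,
\begin{equation}\label{energy}
\sup_t\big(\|\Phi_t(t)\|^2+\|\nabla\Phi(t)\|^2\big)+b\|\nabla\Phi_t\|^2\le C\big(\|\Phi_t(0)\|^2+\|f\|^2\big).
\end{equation}
If $b>0$ and $\Phi_t(0)=0$, then also $\|\Phi_{tt}\|\le C(1+b^{-1/2})\|f\|$.
\end{lemma}

\begin{proof}
The equation implies $\Phi\in L^2(0,T;H^2)$, hence $\nabla\Phi_t\in L^2$. For $b>0$ it implies $\Phi\in H^1(0,T;H^2)$. We may therefore multiply by $2\Phi_t$ and integrate. For almost every $x$, the function $a(\cdot,x)-Kt$ is non-increasing, so
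\[
\int_0^ta\,\p_s(\Phi_s^2)\,ds\ge\frac1K\Phi_t(t,x)^2-K\Phi_t(0,x)^2-K\int_0^t\Phi_s^2\,ds .
\]
Gronwall's inequality gives \eqref{energy}. Multiplying by $\Phi_{tt}$ instead, we get
\[
\iint a\Phi_{tt}^2+\frac b2\|\nabla\Phi_t(T)\|^2=\iint f\Phi_{tt}+\|\nabla\Phi_t\|^2-(\nabla\Phi(T),\nabla\Phi_t(T)).
\]
The last term is at most $\frac b2\|\nabla\Phi_t(T)\|^2+\frac1{2b}\|\nabla\Phi(T)\|^2$. The second claim now follows from \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Uniqueness.} Let $p$ and $\tilde p$ be admissible. Subtracting the equations \eqref{weak} shows that $\Phi=q-\tilde q$ solves \eqref{lin} with $a=1-\alpha(p+\tilde p)$, $f=0$, and zero Cauchy data. By \eqref{adm} and $\alpha\ge0$, Lemma~\ref{lem5} applies, so $\Phi=0$. This argument is valid for every $b\ge0$.

\emph{Existence.} Fix $m>(n+1)/2+3$. Then $Y_m$ is an algebra, embedded in $C^3$. Take $p_a$ from Proposition~\ref{prop} and let $a=1-2\alpha p_a$. For small $h$, the hypotheses of Lemma~\ref{lem5} hold with $K$ independent of $h$ and $\nu$.

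Equation \eqref{lin} with zero Cauchy data is solvable for every $f\in L^2$. Indeed, this holds for $a=1$ by the Fourier transform in $x$, and the method of continuity applies to $1-2s\alpha p_a$, $0\le s\le1$. Let $Gf=\Phi_{tt}$. Since $b\ge h^3$, the norm of $G$ on $L^2$ is $O(h^{-3/2})$.

Extend $f\in Y_m$ by zero to $t<0$ and use backward difference quotients. By induction on $|\beta|\le m$, we get $Gf\in Y_m$ and
\[
\p^\beta Gf=G\big(\p^\beta f-[\p^\beta,a]\,Gf\big).
\]
The commutator involves only derivatives of $Gf$ of order less than $|\beta|$, with coefficients $O(h^{-2m})$. Therefore
\[
\|G\|_{Y_m\to Y_m}\lesssim h^{-\ell},
\]
where $\ell$ depends on $m$ but not on $N'$. Take $N'\ge2\ell+3$, and let $F\in Y_m$ be the double time integral of $\cP(p_a)$ from $t=0$. For small $h$, the map
\[
r\longmapsto G(\alpha r^2-F)
\]
is a contraction of a ball of radius $Ch^{N'-\ell}$ in $Y_m$. Let $r$ be its fixed point. Differentiating \eqref{lin} twice in $t$ shows that $p=p_a+r$ solves \eqref{W}, and it satisfies \eqref{IC}.

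Admissibility and \eqref{est1} follow from Proposition~\ref{prop}, and \eqref{est2} from Lemma~\ref{lem3}. The constants involve only finitely many derivatives of $\alpha$ and $g$ and the size of their supports, and they do not involve $t_0$. This gives the uniformity.
\end{proof}

We record two more bounds on this solution:
\begin{equation}\label{extra}
\|\p_tp\|\lesssim\nu^{-1/2},\qquad b\|\Delta p\|\lesssim1 .
\end{equation}
It is enough to check them for $p_a$. This function is bounded, has bounded support, and satisfies $\p_tp_a\ge-C$, so $\|\p_tp_a\|_{L^1}\lesssim1$. Also, $|\p_tp_a|\lesssim\nu^{-1}$ and $b|\Delta p_a|\lesssim h/\nu$.

\section{Smaller and zero diffusivity. Proof of Theorem~\ref{thm2}}
\subsection{Admissible solutions}
Uniqueness was proved above. Let $\nu_*=h^{4/(4\gamma+1)}$, which is the lower bound in \eqref{range} for $\delta=1/(4\gamma+1)$. For $\nu\ge\nu_*$, part (a) follows from Theorem~\ref{thm1}.

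Let $\nu<\nu_*$, and let $p_*$ be the solution from Theorem~\ref{thm1} with diffusivity $b_*=2\nu_*h^2$. Put $d=b_*-b$ and $\Phi=q-q_*+d\,t\,\pin$. By \eqref{weak}, $\Phi$ solves \eqref{lin} with
\[
a=1-\alpha(p+p_*),\qquad f=-d\,\Delta(\p_tq_*+b\pin),\qquad\Phi_t(0)=d\,\pin .
\]
Differentiating \eqref{weak} for $p_*$ in $t$ gives
\[
\Delta\p_tq_*=(1-2\alpha p_*)\p_tp_*-b_*\Delta(p_*-\pin).
\]
Hence $\|f\|\lesssim h^2\nu_*^{1/2}$ by \eqref{extra}. By Lemma~\ref{lem5}, $Z=\int_0^t(p-p_*)\,ds$ satisfies $\sup_t\|Z(t)\|\le C_Kh^2\nu_*^{1/2}$.

By \eqref{adm}, for almost every $x$ the variation of $Z_t=p-p_*$ in $t$ is at most $C_K$. Comparing $Z_t$ with its averages over intervals of length $\tau\le T/2$, we obtain
\[
\int_0^T|Z_t|\,dt\lesssim\frac1\tau\int_0^T|Z|\,dt+C_K\tau .
\]
Integrate over $\Omega$ and take $\tau=h\nu_*^{1/4}$. This gives $\|p-p_*\|_{L^1((0,T)\times\Omega)}\le C_{K,\Omega}h\nu_*^{1/4}$. Together with \eqref{est2} for $p_*$, it proves (a).

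\subsection{Weak solutions for $b=0$}
We use convex integration, in the spirit of \cite{DaM,DS}. Assume $\alpha\not\equiv0$; otherwise the free wave is the required solution. Let $\mathcal O=(0,T)\times\{\alpha>0\}$. We fix $\kappa\in(0,1]$ and then take $h$ small.

\emph{Step 1: a strict subsolution.} Let $v(\tau,y,\theta)$ solve $v_\tau+vv_\theta=\kappa v_{\theta\theta}$, $v|_{\tau=0}=g(y,\theta)$. With $C_0=1+\max\p_\theta g$, set
\[
V=v\big(I_\alpha(t,x),x-t\omega,\theta\big),\qquad F=V^2+2\kappa(C_0-V_\theta).
\]
Since $XI_\alpha=\alpha$ and $v_\theta\le\max\p_\theta g$, we have
\[
2XV+\alpha F_\theta=0,\qquad F-V^2\ge2\kappa,\qquad\av{F-V^2}=2\kappa C_0 .
\]
Let $f_0=h^2F(t,x,\phi_+/h)$, $q_0=\Box^{-1}(\pin+\alpha f_0)$ and $p_0=\p_t^2q_0$. We claim that
\begin{equation}\label{sub}
p_0=hV(t,x,\phi_+/h)+hg(x+t\omega,\phi_-/h)+O_\kappa(h^2)\quad\text{uniformly}.
\end{equation}
The source $\pin$ produces the free wave $hg(x-t\omega,\phi_+/h)+hg(x+t\omega,\phi_-/h)+O(h^2)$. The source $h^2\alpha\av F$ contributes $O_\kappa(h^2)$. The remaining source vanishes for $t\le t_0$. For it, we use \eqref{N} with the $\nu$ and $\alpha$ terms omitted, and $Q=\sum_{j\le N}h^jQ_j$, where the $Q_j$ have mean zero and zero initial values, and
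\[
-2X\p_\theta Q_0=\alpha(F-\av F),\qquad2X\p_\theta Q_j=\Box Q_{j-1}.
\]
Then $\p_\theta^2Q_0=V-g(x-t\omega,\theta)$. For large $N$, the remainder is negligible by the energy estimate for $\Box$ and Sobolev embedding. This proves \eqref{sub}. By \eqref{geom}, \eqref{avg} and \eqref{sub}, for small $h$,
\begin{equation}\label{defect}
f_0-p_0^2\ge\kappa h^2\ \text{ in }\mathcal O,\qquad\int_{\mathcal O}(f_0-p_0^2)\le C\kappa h^2,
\end{equation}
with $C$ independent of $\kappa$.

\emph{Step 2: removing the defect.} Let $\Lambda^2=2\sup_{\mathcal O}f_0$. In this step, norms and inner products are those of $L^2(\mathcal O)$. We construct smooth $q_k$, equal to $q_0$ outside a compact subset of $\mathcal O$, such that with $p_k=\p_t^2q_k$,
\[
\Box q_k=\pin+\alpha f_k,\qquad\rho_k:=f_k-p_k^2>0\ \text{ and }\ f_k\le\Lambda^2\ \text{ in }\mathcal O .
\]
Given $q_k$, choose $\zeta\in C_0^\infty(\mathcal O;[0,1])$ with $\|\zeta\rho_k\|^2\ge\|\rho_k\|^2/2$, and set
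\[
a_k=\frac{\zeta\rho_k}{4\Lambda},\qquad q_{k+1}=q_k-\lambda^{-2}a_k\cos(\lambda\phi_+).
\]
The phase $\phi_+$ is characteristic, and $\alpha$ is bounded below on $\supp\zeta$. Hence, as $\lambda\to\infty$,
\[
f_{k+1}=f_k+O(\lambda^{-1}),\qquad p_{k+1}=p_k+a_k\cos(\lambda\phi_+)+O(\lambda^{-1}),
\]
with errors supported in $\supp\zeta$. Also, $2|p_k|a_k+a_k^2\le\frac9{16}\rho_k$. We can therefore choose $\lambda$ so large that $\rho_{k+1}>0$,
\[
\|f_{k+1}-f_k\|_\infty+\max_{j\le k}|(p_{k+1}-p_k,p_j)|\le2^{-k}h^4,\qquad
\|p_{k+1}-p_k\|^2\ge\frac{\|\rho_k\|^2}{128\Lambda^2}.
\]
The first inequality preserves $f_k\le\Lambda^2$. It also gives, for $l>j$,
\[
\Big|\,\|p_l-p_j\|^2-\big(\|p_l\|^2-\|p_j\|^2\big)\Big|\le2^{2-j}h^4 .
\]
Since $|p_k|\le\Lambda$ in $\mathcal O$, the norms $\|p_k\|$ converge, and then $p_k$ converges in $L^2$ to some $p$. By the second inequality, $\rho_k\to0$. So $\Box q=\pin+\alpha p^2$, which is \eqref{weak} for $b=0$. Moreover, $|p|\le\Lambda=O_\kappa(h)$ in $\mathcal O$, and $\|p-p_0\|^2\le C\kappa h^2$ by \eqref{defect}.

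\emph{Step 3: the limit.} As $\kappa\to0$, both $V$ and $U^\kappa$ converge to $U^0$ in $L^1(dt\,dx\,d\theta)$, because the time change $\tau=I_\alpha$ preserves entropy solutions. All supports are bounded. By \eqref{sub}, by \eqref{avg} applied to $|V-U^\kappa|$, and by Lemma~\ref{lem3},
\[
\lim_{\kappa\to0}\ \limsup_{h\to0}\ h^{-1}\|p-\pgo^0\|_{L^1}=0 .
\]
Letting $\kappa=\kappa(h)$ tend to zero slowly enough proves (b).\qed

\begin{remark}\label{rem}
For $t<\operatorname{dist}(\Sigma,\supp\alpha)$, the free wave is a classical solution and vanishes on $\supp\alpha$. The solution just constructed has $p^2>0$ almost everywhere in $\mathcal O$. By uniqueness, it is not admissible. Thus some condition such as \eqref{adm} is needed for the uniqueness in Theorem~\ref{thm2}(a), even before the shock time.
\end{remark}

\section{The Inverse Problem. Proof of Theorem~\ref{thm3}}
Since $2T>\operatorname{diam}\supp\chi$, the backward profile vanishes at the points $(T,x+h\sigma\omega)$, $0\le\sigma\le\pi$. By \eqref{est1} and $|\nabla_xU^\nu|\lesssim\nu^{-1}$,
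\[
h^{-1}p(T,x+h\sigma\omega)=U^\nu(T,x,\sigma-\pi/2)+O(h\nu^{-\gamma}).
\]
Multiply by $\pi-\sigma$ and integrate. An integration by parts and the first estimate of Lemma~\ref{lem3} allow us to replace $U^\nu$ by $U^0$, with an error $O(\nu^{1/2})$. By a time change and scaling,
\[
U^0(T,x,\sigma-\pi/2)=M\,w\big(MI_\alpha(T,x),\sigma\big).
\]
This proves \eqref{inv}.

The solution $w$ is odd, and its only shock in each period stays at $\sigma=\pi$. For $0\le\sigma<\pi$, it is smooth and equals $\sin\xi$, where $\xi\in[0,\pi)$ solves $\xi+\tau\sin\xi=\sigma$. In particular, $w(\tau,0)=0$, and $w>0$ on $(0,\pi)$. The weight $\pi-\sigma$ vanishes at the shock, so
\[
J'(\tau)=-\int_0^\pi(\pi-\sigma)\,\p_\sigma\frac{w^2}2\,d\sigma=-\frac12\int_0^\pi w^2\,d\sigma<0 ,
\]
and the last expression is continuous in $\tau$. For $\tau\le1$, this gives $J(\tau)=\pi(1-\tau/4)$.

Thus $J$ has a locally Lipschitz inverse, and \eqref{inv} determines $I_\alpha(T,x)$ up to $O(\nu^{1/2}+h\nu^{-\gamma})$ wherever $M$ is bounded below. Every line parallel to $\omega$ that meets $\{\chi>0\}$ contains such points $x$ when $h$ is small. If $T$ is large enough for the packet to have left $\supp\alpha$, then by \eqref{geom}, $I_\alpha(T,x)$ is the integral of $\alpha$ over that whole line. The last claim follows from the injectivity of the X-ray transform.\qed

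\end{document}
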